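\documentclass[12pt]{amsart}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\Wp}{\mathring{W}{}^1_2}
\newcommand{\R}{\mathbf{R}}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\om}{\omega}
\newcommand{\f}{\varphi}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\diam}{diam}

\title[Decaying solutions in a triangle]
{Decay as $t\to\infty$ of solutions of the Poincar\'e--Sobolev
equation in a triangle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Troitskaya's theorem that the
Poincar\'e--Sobolev equation in a right triangle has a class of
finite-energy solutions whose $L_2$-norms are $O(t^{-n})$ for every
$n$. Her theorems on the absolutely continuous spectrum and on the
concentration of energy are proved along with it. All of them are
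deduced from the periodicity of the stationary solutions in the
logarithm of the distance to a vertex.
\end{abstract}

\maketitle

\section*{Introduction}

We study the Poincar\'e--Sobolev equation with the Dirichlet condition
in a bounded plane domain $D$,
\begin{equation}\label{eq:PS}
\Delta p_{tt}+p_{yy}=0,\qquad (x,y)\in D,\quad t>0,
\end{equation}
\begin{equation}\label{eq:data}
p|_{\pa D}=0,\qquad p|_{t=0}=p_0,\qquad p_t|_{t=0}=p_1 .
\end{equation}
Let $\Wp(D)$ be the completion of $C_0^\infty(D)$ for the inner product
$$
(f,g)_1=\iint_D\nabla f\cdot\nabla\overline g\,dx\,dy,
$$
and let $\|\cdot\|_1$ be its norm. A \emph{solution} is a $C^2$
function of $t$ with values in $\Wp(D)$ which has the given initial
data and satisfies \eqref{eq:PS} in the sense of distributions on $D$
for each $t$.

Equation \eqref{eq:PS} is a two-dimensional model for small
oscillations of a rotating ideal fluid, a subject that goes back to
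H.~Poincar\'e \cite{Poin} and S.~L.~Sobolev \cite{Sob}. The identity
$$
(Af,g)_1=\iint_D f_y\,\overline g_y\,dx\,dy
$$
defines a selfadjoint operator on $\Wp(D)$ with $0\le A\le 1$, and
\eqref{eq:PS} is equivalent to $p_{tt}=-Ap$. The behavior of solutions
for large $t$ is therefore governed by the spectral type of $A$, which
is sensitive to the shape of $D$. For forced waves it has been analyzed
by microlocal methods in smooth domains with wave attractors
\cite{DWZ}, in domains with characteristic corners \cite{Li}, and in
subcritical channels \cite{LWW}.

From now on $D$ is the triangle
\begin{equation}\label{eq:D}
D=\{(x,y)\mid 0<x<1/\alpha,\ 0<y<\alpha x\},\qquad 0<\alpha<\infty,
\end{equation}
with vertices $O(0,0)$, $M(1/\alpha,0)$ and $B(1/\alpha,1)$. Continuing
her work \cite{Tro94,Tro99}, S.~D.~Troitskaya \cite{Tro} found a
subspace on which $A$ has absolutely continuous spectrum, and a
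corresponding class of solutions that tend to zero in $L_2(D)$. Her
main result is that the decay is faster than any power of $t$ when the
functions parametrizing the class are smooth. She also showed that the
energy then collects at $O$ and $B$. We know of no other proof of these
results. In \cite{Tro} the stationary solutions are built from an
infinite chain of Darboux problems. Their superpositions are estimated
by means of Riemann's formula, approximation by step functions, and a
count of the reflected characteristics that cross a given point as the
spectral parameter varies.

Here we prove the same theorems without following any reflections. In
Section~\ref{sec:1} the stationary solutions are given by a single
formula, which is periodic in the logarithm of the distance to a
vertex. The period varies strictly monotonically with the spectral
parameter, and so Plancherel's theorem shows that superpositions have
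finite energy (Lemma~\ref{lem:pl}). In Section~\ref{sec:2} the chain
rule shows that a derivative in the spectral parameter costs only one
logarithm (Lemma~\ref{lem:log}). This gives a pointwise bound, from
which both the main theorem (Theorem~\ref{teo:main}) and the
concentration of energy (Section~\ref{sec:3}) follow by integration.
Each of our four theorems contains the theorem of \cite{Tro} with the
same number. The proofs use only textbook facts.

The description of stationary waves in a wedge by periodic functions of
a logarithm is classical. It originates with C.~Wunsch \cite{Wun}; see
\cite{MM} for the underlying functional equation and
\cite[Section~4]{BK} for its general solution in a wedge. The
corresponding scaling relation also occurs in the proof of Lemma~2.3 of
\cite{Tro}. The class of solutions, the verification of the spectral
equation on test functions, and the idea of integrating by parts in the
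time frequency are taken from \cite{Tro}. Our contribution is the
replacement of the long estimates of that paper by the two lemmas just
mentioned.

\section{Stationary solutions and the absolutely continuous spectrum
of $A$}\label{sec:1}

1. Denote the spectral function of $A$ by $E_\la$. A continuous map
$U:[0,1]\to\Wp(D)$ with $U(0)=0$ is called a \emph{differential
solution} of the equation $Au=\la u$ if
\begin{equation}\label{eq:diff}
A\bigl(U(\la_2)-U(\la_1)\bigr)=\int_{\la_1}^{\la_2}\la\,dU(\la),
\qquad 0\le\la_1<\la_2\le1 .
\end{equation}
By the spectral theorem, \eqref{eq:diff} holds for every function of
the form $U(\la)=E_\la h$. We shall obtain such functions by
integrating, with respect to $\la$, solutions of
\begin{equation}\label{eq:stat}
u_{yy}=\la\Delta u .
\end{equation}
The two intervals
$$
I_1=\bigl(0,(1+\alpha^2)^{-1}\bigr),\qquad
I_2=\bigl((1+\alpha^2)^{-1},1\bigr)
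$$
will correspond to the vertices $O$ and $B$, respectively.

\medskip
2. Let $\la\in I_1$, and let $\te_1\in L_2(0,1)$ be extended by zero to
$\R$. As in \cite{Tro}, we look for a solution $u$ of \eqref{eq:stat}
that lies in $W_2^1(D\cap\{x>\varepsilon\})$ for all $\varepsilon>0$
and satisfies
\begin{equation}\label{eq:bc}
u|_{\pa D\setminus\{O\}}=0,\qquad u_x|_{MB}=\te_1 .
\end{equation}
Put
$$
a=\sqrt{\frac{\la}{1-\la}},\qquad
l=\frac{1+\alpha a}{1-\alpha a},\qquad \om=\frac1{\ln l}.
$$
These are smooth functions of $\la\in I_1$, with $0<a<1/\alpha$, $l>1$
and $\om'(\la)<0$.

Equation \eqref{eq:stat} reads $u_{yy}=a^2u_{xx}$. Since $D$ is convex,
its solutions have the form $u=f(x+ay)-\tilde f(x-ay)$. The condition
on $OM$ says that $\tilde f=f$. The condition on $OB$ then says that
$f(l\xi)=f(\xi)$, and the two conditions on $MB$ say that
$$
f(1/\alpha-ay)=f(1/\alpha+ay),\qquad 2f'(1/\alpha+ay)=\te_1(y),
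\qquad 0<y<1 .
$$
The images of $[1/\alpha-a,\,1/\alpha+a]$ under multiplication by the
integer powers of $l$ tile $(0,\infty)$. Hence these conditions
determine $f$ up to an additive constant, and the problem has exactly
one solution:
\begin{equation}\label{eq:u}
u(x,y;\la)=f_\la(x+ay)-f_\la(x-ay),
\end{equation}
\begin{equation}\label{eq:f}
f_\la(\xi)=a\sum_{k=-\infty}^{\infty}
\Theta\Bigl(\frac{l^k\xi-1/\alpha}{a}\Bigr),\qquad
\Theta(s)=-\frac12\int_{|s|}^\infty\te_1(y)\,dy .
\end{equation}
In particular, this is the function constructed in \cite{Tro}. Here
$\Theta\in W_2^1(\R)$ vanishes for $|s|\ge1$. Thus the sum is locally
finite in $(\xi,\la)\in(0,\infty)\times I_1$, and at each point at most
one term is nonzero. It follows that $u$ is bounded and is continuous
in $(x,y,\la)$ away from $O$.

Formula \eqref{eq:u} makes sense in the whole angle $x>0$,
$0\le y\le\alpha x$, where we use the coordinates
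$$
x=e^r\cos\f,\qquad y=e^r\sin\f,\qquad
r\in\R,\quad 0\le\f\le\f_0:=\arctan\alpha .
$$
The symbol $\nabla$ always denotes the gradient in $(x,y)$. Since
$u(lx,ly;\la)=u(x,y;\la)$, \emph{the functions $u$ and $e^r\nabla u$
are periodic in $r$ with period $1/\om$.}

\medskip
3. For $\la\in I_2$ and $\te_2\in L_2(0,1/\alpha)$ we look for a
solution $v$ of \eqref{eq:stat} that lies in
$W_2^1(D\cap\{y<1-\varepsilon\})$ for all $\varepsilon>0$, vanishes on
$\pa D\setminus\{B\}$, and satisfies $v_y|_{OM}=\te_2$. The similarity
\begin{equation}\label{eq:sym}
X=\alpha(1-y),\qquad Y=1-\alpha x
\end{equation}
sends $B$ to the origin and turns this problem into the preceding one,
with $\alpha$, $\la$, $\te_1$ replaced by $1/\alpha$, $1-\la$,
$-\alpha^{-1}\te_2((1-Y)/\alpha)$. So $v$ exists and is unique, and
estimates for $u$ carry over to $v$. We write $w=u$ for $\la\in I_1$
and $w=v$ for $\la\in I_2$.

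Fix arbitrary compact intervals $K_j\subset I_j$ and let
$K=K_1\cup K_2$. Functions on $K$ are extended by zero. For
$\sigma\in L_2(K)$ set
$$
(T\sigma)(x,y)=\int_K\sigma(\la)\,w(x,y;\la)\,d\la .
$$

\begin{teo}\label{teo:diff}
For every $\sigma\in L_2(K)$ we have $T\sigma\in\Wp(D)$ and
\begin{equation}\label{eq:bound}
\|T\sigma\|_1\le
C\bigl(\|\te_1\|_{L_2}+\|\te_2\|_{L_2}\bigr)\|\sigma\|_{L_2},
\qquad AT\sigma=T(\la\sigma),
\end{equation}
where $C$ depends only on $\alpha$ and $K$. The function
\begin{equation}\label{eq:U}
U(\la)=\int_0^\la\sigma(\mu)\,w(\cdot\,;\mu)\,d\mu
\end{equation}
equals $E_\la T\sigma$ and is a differential solution of $Au=\la u$.
\end{teo}

The proof rests on an inequality for superpositions of periodic
functions with different periods.

\begin{lem}\label{lem:pl}
Let $0<\om_1<\om_2$, and let $g(\om,r)$ be locally square integrable on
$[\om_1,\om_2]\times\R$. Suppose that, as a function of $r$, it has
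period $1/\om$ and mean value zero. Then
\begin{equation}\label{eq:pl}
\int_{\R}\Bigl|\int_{\om_1}^{\om_2}g(\om,r)\,d\om\Bigr|^2dr\le
\frac{\om_2}{\om_1}\int_{\om_1}^{\om_2}
\Bigl(\om\int_0^{1/\om}|g(\om,r)|^2dr\Bigr)d\om .
\end{equation}
\end{lem}

\begin{proof}
Expand $g(\om,r)=\sum_{n\ne0}g_n(\om)e^{2\pi in\om r}$, and put $g_n=0$
outside $[\om_1,\om_2]$. By Parseval's identity the right-hand side of
\eqref{eq:pl} equals $(\om_2/\om_1)\sum\|g_n\|_{L_2}^2$. The series
converges in $L_2([\om_1,\om_2]\times[-R,R])$ for every $R$, so it is
enough to consider finite sums. Substituting $k=n\om$ in the $n$th
term, we get
$$
\int_{\om_1}^{\om_2}g(\om,r)\,d\om=\int_{\R}e^{2\pi ikr}\,S(k)\,dk,
\qquad S(k)=\sum_{n\ne0}\frac{g_n(k/n)}{|n|}.
$$
For a given $k\ne0$, the indices $n$ that contribute to $S(k)$ have the
sign of $k$ and satisfy $|k|/\om_2\le|n|\le|k|/\om_1$. There are at
most $|k|/\om_1$ of them, so the sum of $1/|n|$ over these indices is
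at most $\om_2/\om_1$. By Plancherel's theorem and the Cauchy--Schwarz
inequality, the left-hand side of \eqref{eq:pl} is
\[
\int_{\R}|S(k)|^2dk\le\frac{\om_2}{\om_1}\sum_{n\ne0}
\int_{\R}\frac{|g_n(k/n)|^2}{|n|}\,dk
=\frac{\om_2}{\om_1}\sum_{n\ne0}\|g_n\|_{L_2}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:diff}]
We first prove the inclusion $T\sigma\in\Wp(D)$ and the estimate. In
view of \eqref{eq:sym}, we may assume for this purpose that $\sigma$ is
supported in $K_1$. The numbers $c_\pm=\cos\f\pm a\sin\f$ have a
positive lower bound for $\la\in K_1$, $0\le\f\le\f_0$, and
$$
e^r\nabla u=e^rf_\la'(c_+e^r)\,(1,a)-e^rf_\la'(c_-e^r)\,(1,-a).
$$
For $c>0$ the function $e^rf_\la'(ce^r)=c^{-1}\pa_r[f_\la(ce^r)]$ is
the derivative of a periodic function, and so has mean value zero.
Moreover, by \eqref{eq:f},
\begin{equation}\label{eq:period}
\int_0^{1/\om}|e^rf_\la'(ce^r)|^2dr
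=\frac1{c^2}\int_{1/\alpha-a}^{1/\alpha+a}\xi\,|f_\la'(\xi)|^2d\xi
=\frac{a}{2\alpha c^2}\,\|\te_1\|_{L_2}^2 .
\end{equation}
In particular, $\nabla u$ is locally square integrable on
$D\times K_1$, and Fubini's theorem gives
$\nabla T\sigma=\int\sigma\nabla u\,d\la$ in the sense of
distributions. Now take $\om$ as the variable of integration. For fixed
$\f$, apply Lemma~\ref{lem:pl} on the interval $\om(K_1)$ to the two
components of
$$
g(\om,r)=\frac{\sigma(\la)}{|\om'(\la)|}\;e^r\nabla u,
\qquad\la=\la(\om).
$$
Together with \eqref{eq:period}, this yields
$$
\int_{\R}|\nabla T\sigma|^2e^{2r}dr
\le C\,\|\te_1\|_{L_2}^2\|\sigma\|_{L_2}^2
$$
uniformly in $\f$. Since $dx\,dy=e^{2r}dr\,d\f$, integration over $\f$
gives the estimate in \eqref{eq:bound}. The function $T\sigma$ is
bounded, is continuous on $\overline D\setminus\{O\}$, and vanishes on
$\pa D\setminus\{O\}$. It is therefore an element of $W_2^1(D)$ with
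zero trace, that is, an element of $\Wp(D)$.

Now let $\sigma\in L_2(K)$ be arbitrary. For $\psi\in C_0^\infty(D)$,
equation \eqref{eq:stat} and Fubini's theorem give
\begin{align*}
(AT\sigma,\psi)_1&=-\iint_D T\sigma\;\overline\psi_{yy}\,dx\,dy\\
&=-\iint_D T(\la\sigma)\,\Delta\overline\psi\,dx\,dy
=(T(\la\sigma),\psi)_1 .
\end{align*}
Thus $AT\sigma=T(\la\sigma)$, and hence $F(A)T\sigma=T(F\sigma)$ for
every polynomial $F$. The indicator $\chi$ of $[0,\la]$ is a bounded
pointwise limit of polynomials on $[0,1]$. As $T$ is bounded, we can
pass to the limit and obtain $E_\la T\sigma=T(\chi\sigma)=U(\la)$.
This implies \eqref{eq:diff}. Finally, $U(0)=0$, and $U$ is continuous
because, by \eqref{eq:bound},
\begin{equation}\label{eq:incr}
\|U(\la_2)-U(\la_1)\|_1^2\le C'\int_{\la_1}^{\la_2}|\sigma|^2d\la
\end{equation}
with $C'$ independent of $\la_1$ and $\la_2$.
\end{proof}

\begin{cor}\label{cor:ac}
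Let $H_0\subset\Wp(D)$ be the closed linear span of the values of the
functions \eqref{eq:U}, for all $\te_1$, $\te_2$, $K$ and $\sigma$.
Then $H_0$ is invariant under $A$, and the spectrum of $A|_{H_0}$ is
absolutely continuous. Moreover, $T\sigma\ne0$ if, for $j=1$ or $j=2$,
both $\te_j$ and $\sigma|_{K_j}$ are nonzero.
\end{cor}

\begin{proof}
The space $H_0$ is spanned by the vectors $h=T\sigma$, so it is
invariant by \eqref{eq:bound}. The left-hand side of \eqref{eq:incr} is
the increment of $(E_\la h,h)_1$, which is therefore an absolutely
continuous function of $\la$. The vectors with this property form a
closed subspace, and this subspace must contain $H_0$. If $T\sigma=0$,
then $U(\la)=E_\la T\sigma=0$ for all $\la$. Differentiating
\eqref{eq:U} in $L_2(D)$, we find $\sigma(\la)w(\cdot\,;\la)=0$ for
almost all $\la$. But $w(\cdot\,;\la)\ne0$ for all $\la\in I_j$ when
$\te_j\ne0$.
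\end{proof}

\begin{rem}
For bounded $\sigma$, inequality \eqref{eq:incr} gives
$\|U(\la_2)-U(\la_1)\|_1\le C(\la_2-\la_1)^{1/2}$. Lemma~1.2 of
\cite{Tro} states this with the exponent $1$, which must be corrected
to $1/2$. Indeed, the increments of $U$ over $N$ equal subintervals are
orthogonal, so an exponent $\gamma>1/2$ would give
$\|U(\la)\|_1^2\le C^2N^{1-2\gamma}\to0$. The statements of the
theorems of \cite{Tro} are not affected.
\end{rem}

\section{Decay of solutions of the nonstationary problem}\label{sec:2}

For $i=0,1$, let $w_i$ and $T_i$ be the function $w$ and the operator
$T$ associated with a pair $\te_1^{(i)}\in L_2(0,1)$,
$\te_2^{(i)}\in L_2(0,1/\alpha)$.

\begin{teo}\label{teo:sol}
Let $\sigma_0,\sigma_1\in L_2(0,1)$ have compact supports in
$I_1\cup I_2$. Then
\begin{equation}\label{eq:p}
\begin{split}
p(x,y;t)={}&\int_0^1\cos(\sqrt\la\,t)\,\sigma_0(\la)\,
w_0(x,y;\la)\,d\la\\
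&+\int_0^1\frac{\sin(\sqrt\la\,t)}{\sqrt\la}\,\sigma_1(\la)\,
w_1(x,y;\la)\,d\la
\end{split}
\end{equation}
solves problem \eqref{eq:PS}--\eqref{eq:data} with
$p_i=T_i\sigma_i$, and $\|p(\cdot\,;t)\|_{L_2(D)}\to0$ as
$t\to\infty$.
\end{teo}

\begin{proof}
Choose $K$ containing both supports. Then $p=T_0s_0(t)+T_1s_1(t)$,
where $s_0=\cos(\sqrt\la\,t)\sigma_0$ and
$s_1=\la^{-1/2}\sin(\sqrt\la\,t)\sigma_1$. These are smooth functions
of $t$ with values in $L_2(K)$, and $s_i''=-\la s_i$. By
\eqref{eq:bound}, $p$ is a smooth function of $t$ with values in
$\Wp(D)$, it satisfies $p_{tt}=-Ap$, and it has the stated initial
data. Since $w_0$ and $w_1$ are bounded, $p$ is bounded uniformly in
$(x,y,t)$. At each point of $D$ it tends to zero, by the
Riemann--Lebesgue lemma in the variable $\nu=\sqrt\la$. Dominated
convergence completes the proof.
\end{proof}

We come to the main theorem. For a closed interval $J$, we denote by
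$C_0^\infty J$ the functions on $J$ whose extension by zero is
infinitely differentiable on $\R$.

\begin{teo}\label{teo:main}
Suppose that, for $i=0,1$,
$$
\te_1^{(i)}\in C_0^\infty[0,1],\qquad
\te_2^{(i)}\in C_0^\infty[0,1/\alpha],\qquad
\sigma_i\in C_0^\infty[0,1],
$$
and that the support of $\sigma_i$ lies in $I_1\cup I_2$. Then for each
$n=1,2,\dots$ there is a constant $C_n$ such that the solution
\eqref{eq:p} satisfies
$$
\|p(\cdot\,;t)\|_{L_2(D)}\le C_n\,t^{-n}\qquad\text{for all }t>0 .
$$
\end{teo}

Let $\rho=\rho(x,y)$ be the distance from $(x,y)$ to the nearer of the
vertices $O$ and $B$. From now on, constants may depend on $\alpha$,
$K$, $\te_j^{(i)}$ and $\sigma_i$.

\begin{lem}\label{lem:log}
Under the hypotheses of Theorem~{\rm\ref{teo:main}}, each of the
functions $w=w_0,w_1$ is smooth on $D\times(I_1\cup I_2)$, and on
$D\times K$
$$
|\pa_\la^nw|+\rho\,|\pa_\la^n\nabla w|\le C_n\,(1+|\ln\rho|)^n,
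\qquad n=0,1,2,\dots
$$
\end{lem}

\begin{proof}
By \eqref{eq:sym} it suffices to consider $u$. The function $\Theta$ is
now smooth, since $2\Theta'(s)=\te_1(s)-\te_1(-s)$. Hence the locally
finite sum \eqref{eq:f} is smooth in $(\xi,\la)$. Let $g(r,\f,\la)$ be
any of the functions $u$, $e^ru_x$, $e^ru_y$. It is smooth and has
period $1/\om(\la)$ in $r$, so
$$
g(r,\f,\la)=G\bigl(\om(\la)\,r,\,\f,\,\la\bigr),
$$
where $G$ is smooth and has period $1$ in its first argument. Every
derivative of $G$ is therefore bounded on $\R\times[0,\f_0]\times K_1$,
and the chain rule gives $|\pa_\la^ng|\le C_n(1+|r|)^n$ there. It
remains to note that $\rho\le e^r\le\diam D$ in $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
After the substitution $\la=\nu^2$, both $p$ and $p_t$ are finite sums
of integrals
$$
\int e^{\pm i\nu t}\,b(\nu)\,w(x,y;\nu^2)\,d\nu ,
$$
where $w$ is $w_0$ or $w_1$, and $b$ is a smooth function, independent
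of $t$, supported in $\{\nu>0\mid\nu^2\in K\}$. Their gradients are
obtained by replacing $w$ with $\nabla w$. Integrating by parts $n$
times in $\nu$ and using Lemma~\ref{lem:log}, we obtain
\begin{equation}\label{eq:point}
|p|+\rho\,|\nabla p|+\rho\,|\nabla p_t|\le
C_n\Bigl(\frac{1+|\ln\rho|}{t}\Bigr)^n,\qquad (x,y)\in D,\quad t>0 .
\end{equation}
Every power of $1+|\ln\rho|$ belongs to $L_2(D)$, and the theorem
follows.
\end{proof}

By Corollary~\ref{cor:ac}, the class in Theorem~\ref{teo:main} contains
nonzero solutions: it is enough that $\te_1^{(0)}$ and
$\sigma_0|_{I_1}$ do not vanish identically.

\section{Concentration of the energy at the vertices}\label{sec:3}

The energy of a solution in a set $\Omega\subset D$ is
$$
\mathcal E(t,\Omega)=\iint_\Omega
\bigl(|p_y|^2+|p_{xt}|^2+|p_{yt}|^2\bigr)\,dx\,dy .
$$
The total energy $\mathcal E(t,D)=(Ap,p)_1+\|p_t\|_1^2$ does not depend
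on $t$, because $p_{tt}=-Ap$.

\begin{teo}\label{teo:energy}
Under the hypotheses of Theorem~{\rm\ref{teo:main}}, for each
$n=1,2,\dots$ there is a constant $C_n$ such that
\begin{equation}\label{eq:energy}
\mathcal E\bigl(t,D\cap\{\rho>\varepsilon\}\bigr)\le
C_n\,\frac{(1+|\ln\varepsilon|)^{2n+1}}{t^{2n}},
\qquad 0<\varepsilon<1,\quad t>0 .
\end{equation}
In particular, for every $\varepsilon>0$ the energy in
$D_\varepsilon=D\cap\{x>\varepsilon\}\cap\{y<1-\varepsilon\}$ tends to
zero as $t\to\infty$.
\end{teo}

\begin{proof}
By \eqref{eq:point}, the energy density is at most
$C_n^2t^{-2n}\rho^{-2}(1+|\ln\rho|)^{2n}$. Integrating it in polar
coordinates centered at $O$ and at $B$ gives \eqref{eq:energy}. The
last assertion holds because $\rho>\varepsilon$ in $D_\varepsilon$.
\end{proof}

We note finally that $\varepsilon$ in \eqref{eq:energy} may depend on
$t$. Taking $\varepsilon=\exp(-t^\beta)$ with $0<\beta<1$, we see that
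the energy outside the discs of this radius about $O$ and $B$ is still
$O(t^{-n})$ for every $n$.

\end{document}
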